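\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[The Rearrangement Lemma with optimal regularity]{The Rearrangement
Lemma with optimal regularity: Besov thresholds and an exact criterion on
the spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L87, 47A60; Secondary 46E35, 46M05}
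\keywords{Rearrangement Lemma, modular curvature, projective tensor product,
Besov space, Grothendieck inequality}

\begin{abstract}
Lesch's Smooth Operator Substitution Lemma, which contains the
Connes--Moscovici Rearrangement Lemma, assumes integrable bounds on all
derivatives of a function of $n+1$ variables. We show that the derivatives
of order at most $\lfloor n/2\rfloor+1$ suffice. In the Besov scale
$B^s_{p,q}$ the Lemma holds precisely if $s>\max(n/2,(n+1)/p)$, or if
equality holds and $q=1$. These conditions are optimal in every
$C^*$--algebra which is not subhomogeneous.

Secondly, for a fixed selfadjoint element we give a necessary and sufficient
condition on its spectrum, valid for every $n$ and every H\"older exponent.
The condition is not determined by the order of growth of the covering
numbers. Its proof rests on a multilinear inequality of Grothendieck type.
\end{abstract}
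\maketitle

\section{Introduction}

The heat coefficients of a conformally perturbed noncommutative torus
\cite{CT,CM} are given by integrals in which functions of the conformal
factor $A=e^a$ alternate with elements $b_1,\dots,b_n$ not commuting with
$A$. The Rearrangement Lemma expresses such integrals through the modular
operator $\Delta=A^{-1}\cdot A$. Lesch \cite[Theorem 3.4]{Les} derived it,
in any unital $C^*$--algebra $\cA$, from the identity
\begin{equation}\label{SL}
\begin{split}
\int_0^\infty &f_\gamma(uA^{(0)},\dots,uA^{(n)})\,du
 =F_\gamma(A^{(0)},\dots,A^{(n)})\\
&=(A^{(0)})^{-1}G_\gamma(\Delta^{(1)},\Delta^{(1)}\Delta^{(2)},\dots,
 \Delta^{(1)}\cdots\Delta^{(n)}),
\end{split}
\end{equation}
where $F(y)=\int_0^\infty f(uy)\,du$ and $G(\lambda)=F(1,\lambda)$. The
identity holds in the projective tensor power $\cA_\gamma^{\otimes n+1}$, so
that the $b_j$ can be inserted between the factors. His hypothesis is that
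$f$ is smooth and that
\begin{equation}\label{Lesch}
\int_0^\infty\sup_{C_1\le y_j\le C_2}
 \bigl|u^{|\beta|}(\partial^\beta f)(uy)\bigr|\,du<\infty,
 \qquad 0<C_1<C_2,
\end{equation}
for \emph{every} multiindex $\beta$. In a $C^*$--tensor product $\beta=0$
would do \cite[Theorem 2.2]{Les}, but there the insertion of the $b_j$ is in
general unbounded. We determine how much regularity is really needed.

\subsection{The optimal regularity}
It suffices to assume \eqref{Lesch} for $|\beta|\le\lfloor n/2\rfloor+1$.
If regularity is measured in $B^s_{p,q}(\R^{n+1})$, then the functional
calculus and \eqref{SL} extend for all $a$ exactly when
\begin{equation}\label{range}
s>s_*:=\max\Bigl(\frac n2,\frac{n+1}p\Bigr),\qquad\text{or}\qquad
s=s_*\ \text{ and }\ q=1
\end{equation}
(Theorem \ref{T1}). With less regularity even the calculus with the $b_j$
inserted is unbounded, for a generic selfadjoint element of any
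$C^*$--algebra that is not subhomogeneous.

\subsection{A fixed conformal factor}
For a given $a$ less may be enough, and the answer depends on $K=\spec a$.
If $\mu$ is a probability measure on $K$, let $w_1\ge w_2\ge\dots$ be the
masses of the dyadic intervals of length $2^{-k}$, and put
\begin{equation}\label{LT}
\Lambda_k(\mu)=\sum_i i^{1/2}w_i,\qquad
\Theta_k(\mu)=\Bigl(\sum_i w_i^{1/2}\Bigr)^2,\qquad
\Lambda_{-1}=\Theta_{-1}=0.
\end{equation}
A \emph{weight} is a sequence $\alpha=(\alpha_k)_{k\ge0}$ of nonnegative
numbers. Let $\alpha^{[k]}=\alpha1_{[k,\infty)}$ and define
$E_n(\alpha)=E_n(K,\alpha)\in[0,\infty]$ by
\begin{equation}\label{En}
\begin{gathered}
E_0(\alpha)=\sum_k\alpha_k,\qquad
E_1(\alpha)=\sup_\mu\sum_k\alpha_k\Lambda_k(\mu),\\
E_n(\alpha)=\sup_\mu\sum_k\bigl(\Theta_k(\mu)-\Theta_{k-1}(\mu)\bigr)
 E_{n-2}(\alpha^{[k]}),\qquad n\ge2 .
\end{gathered}
\end{equation}
In particular $E_2(\alpha)=\sup_\mu\sum_k\alpha_k\Theta_k(\mu)$. Theorem
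\ref{T2} says that, for all $n$, $K$ and $s>0$, the calculus and \eqref{SL}
extend to the little H\"older--Zygmund class of order $s$ if and only if
\[
E_n\bigl(K,(2^{-ks})_k\bigr)<\infty .
\]
It covers all the spaces $B^s_{\infty,q}$. On an irrational noncommutative
torus and for $n=1,2$, the cases which occur in the modular curvature, the
condition is necessary already for the right hand side of \eqref{SL} with
the $b_j$ inserted. Examples are given in Sec.~\ref{SecEx}.

\subsection{Earlier work and method}
Later versions of Lesch's Lemma allow other domains of integration \cite{GK}
or treat holomorphic functions in Banach algebras \cite{HL}. In \cite{NSZ}
the modular calculus is recast in terms of multiple operator integrals.
Nikitopoulos \cite{Nik} develops the calculus for functions in the
Varopoulos algebra \cite{Var}, and we use this framework. The problem is
then to decide which functions belong to that algebra.

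Bernstein's theorem on absolutely convergent Fourier integrals gives the
order $(n+1)/2$ for the integrand of \eqref{SL}, and the order $n/2$ for $G$
alone. For $n=1$ the threshold $1/2$ is known: see Birman and Solomyak
\cite{BS}, and McDonald, Scheckter and Sukochev \cite{MSS}, whose Schur
multiplier bound includes the endpoint for $p=\infty$. The estimates at a
single scale for $n=1$ are related to results of Varopoulos and Pisier, see
\cite{DD}. To our knowledge the full range \eqref{range} is new, and the
criterion on $K$ is new even for $n=1$.

Sufficiency of \eqref{range} comes from the Bohnenblust--Hille inequality.
For the criterion on $K$ we need one measure which controls a multilinear
form at all scales (Lemma \ref{LControl}). We find it by perturbing a point
where the norm is attained, an idea from the proofs of Grothendieck's
inequality by Kaijser \cite{Kai} and Haagerup \cite{Haa}. For other
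multilinear inequalities of this type see Blei \cite{Ble}. The use of random
signs in the upper estimate goes back to Littlewood. The quoted tools are
stated in Appendix \ref{App}.

\tableofcontents

\section{The sharp operator substitution Lemma}

\subsection{Notation}
Let $\cA$ be a unital $C^*$--algebra, $a\in\cA$ selfadjoint, $A=e^a$,
$K=\spec a$ and $n\ge1$. As in \cite{Les}, $a^{(j)}$ and $A^{(j)}$ are the
copies of $a$ and $A$ in slot $j=0,\dots,n$ of $\cA_\gamma^{\otimes n+1}$,
$\nabla^{(j)}=a^{(j)}-a^{(j-1)}$ and $\Delta^{(j)}=\exp\nabla^{(j)}$. The
\emph{contraction} is the continuous extension of
\[
(a_0\otimes\dots\otimes a_n)(b_1\cdots b_n)=a_0b_1a_1\cdots b_na_n .
\]
The Varopoulos algebra $V(K)=C(K)_\gamma^{\otimes n+1}$ is a Banach algebra
of continuous functions on $K^{n+1}$. Its dual consists of the bounded
$(n+1)$--linear forms on $C(K)$. The tensor power of the continuous
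functional calculus is a homomorphism $g\mapsto g_\gamma(a)$ from $V(K)$ to
$\cA_\gamma^{\otimes n+1}$. It extends the smooth calculus of
\cite[Theorem 3.2]{Les}, and
\begin{equation}\label{finite}
\|g\|_{V(K)}=\|g_\gamma(a)\|=\sup_{K'\subset K\text{ finite}}\|g\|_{V(K')},
\qquad g\in V(K).
\end{equation}
Indeed, extending point evaluations to states, we factor the restriction
$C(K)\to C(K')$ contractively through $\cA$. This gives ``$\ge$'' twice.
Partitions of unity give contractions $C(K')\to C(K)$ whose compositions
with the restrictions tend strongly to the identity, whence equality.

Functions of $A^{(j)},\nabla^{(j)},\Delta^{(j)}$ are defined by
substitution. Thus $H_\gamma(\nabla_a)=g_\gamma(a)$ with
$g(x)=H(x_1-x_0,\dots,x_n-x_{n-1})$. If
$H(y)=\int_{\R^n}e^{i\langle t,y\rangle}d\sigma(t)$ with a finite complex
measure $\sigma$, then
\begin{equation}\label{Fourier}
H_\gamma(\nabla_a)(b_1\cdots b_n)=\int_{\R^n}
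(e^{-it_1a}b_1e^{it_1a})\cdots(e^{-it_na}b_ne^{it_na})\,d\sigma(t).
\end{equation}

A \emph{cell} of level $k\ge0$ and index $i\in\Z$ is an interval
$2^{-k}[i,i+1)$ which meets $K$. The set of these cells is $\cD_k$, and
$N_k=|\cD_k|$. The B--splines $\varphi_{k,i}$ of order $r$ are recalled in
Appendix \ref{App}. Random signs are always independent and symmetric.

\subsection{Admissible spaces}
Let $s>0$ and $1\le p,q\le\infty$. By $b^s_{p,q}$ and $C^m_0$ we denote the
closures of $C_c^\infty(\R^{n+1})$ in $B^s_{p,q}$ and in $C^m_b$. For
$q<\infty$ the spaces $b^s_{p,q}$ and $B^s_{p,q}$ agree locally, and
$b^s_{\infty,\infty}$ is the little H\"older--Zygmund space. Let $X$ be one
of these closures. We call $X$ \emph{admissible for $a$} if
\[
\|g_\gamma(a)\|\le C\|g\|_X,\qquad g\in C_c^\infty(\R^{n+1}),
\]
that is, if the smooth calculus extends continuously to $X$. For a
continuous $f:\R_{>0}^{n+1}\to\C$ put $f_u(x)=f(ue^{x_0},\dots,ue^{x_n})$.
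We call $f$ \emph{$X$--integrable} if for each
$\chi\in C_c^\infty(\R^{n+1})$ all $\chi f_u$ lie in $X$ and
\[
\int_0^\infty\|\chi f_u\|_X\,du<\infty .
\]
For $X=C_0^m$ this means that $f\in C^m$ and \eqref{Lesch} holds for
$|\beta|\le m$. Lesch's substitution argument gives the following reduction.

\begin{lemma}\label{LSub}
If $X$ is admissible for $a$ and $f$ is $X$--integrable, then all terms of
\eqref{SL} are defined, the integral exists in the Bochner sense in
$\cA_\gamma^{\otimes n+1}$, and \eqref{SL} holds.
\end{lemma}

\begin{proof}
By \eqref{finite} and translation invariance,
$\|g\|_\infty\le C\|g\|_X$. Hence restriction maps $X$ continuously to
$V(K)$. Choose $\chi=1$ near $K^{n+1}$. The $f_u$ are translates of each
other and translation is strongly continuous on $X$, so $u\mapsto\chi f_u$
is continuous. Thus $u\mapsto f_u$ is Bochner integrable in $V(K)$.
Evaluating at $x\in K^{n+1}$ and substituting $u\mapsto ue^{-x_0}$ shows that
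the integral is the function
\[
F(e^{x_0},\dots,e^{x_n})=e^{-x_0}G(e^{x_1-x_0},\dots,e^{x_n-x_0}).
\]
Now apply the continuous homomorphism $g\mapsto g_\gamma(a)$.
\end{proof}

Recall that $\cA$ is \emph{subhomogeneous} if the dimensions of its
irreducible representations have a finite bound.

\begin{prop}\label{PGeneric}
Suppose that $\cA$ is not subhomogeneous. Let
$Y=B^{n/2}_{\infty,q}(\R^n)$ with $q>1$, or
$Y=C_b^{\lfloor n/2\rfloor}(\R^n)$. For every $a$ in a dense $G_\delta$
subset of the selfadjoint part of $\cA$ there are $b_1,\dots,b_n\in\cA$ such
that $H\mapsto H_\gamma(\nabla_a)(b_1\cdots b_n)$ is unbounded on
$(C_c^\infty(\R^n),\|\cdot\|_Y)$.
\end{prop}

\begin{proof}
1. \emph{Periodic functions.} Fix a smooth $\psi\ge0$, $\psi\ne0$, supported
in $(0,1/10)$. Then $\widehat\psi(t)=\int\psi(y)e^{-2\pi ity}dy$ has no zero
in $[1,2]$. Let $L$ be a power of $2$. For $L\le k<2L$, $1\le j\le n$ and
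sets $S_{kj}\subset\{0,\dots,2^k-1\}$, let $Q_{kj}$ be the $1$--periodic
function which equals $\sum_{l\in S_{kj}}\pm\psi(2^ky-l)$ on $[0,1]$, with
random signs. Put
\[
H=\sum_k2^{-kn/2}Q_{k1}\otimes\dots\otimes Q_{kn},\qquad
Z=\sum_{t\in\Z^n}\widehat H(t)\,\omega_1(t_1)\cdots\omega_n(t_n).
\]
Here $\omega_j(t)=\overline{\operatorname{sgn}\widehat Q_{kj}(t)}$ if
$2^k\le t<2^{k+1}$ with $L\le k<2L$, and $\omega_j(t)=0$ for all other $t$.
By independence, $\Ex\,\widehat Q_{kj}(t)\omega_j(t)=0$ unless
$2^k\le t<2^{k+1}$. In that range it equals
$\Ex|\widehat Q_{kj}(t)|\gtrsim2^{-k}|S_{kj}|^{1/2}$, by \eqref{Khin}. So
for some choice of signs
\[
|Z|\gtrsim\sum_k\prod_j\bigl(2^{-k}|S_{kj}|\bigr)^{1/2}.
\]
In the Besov case take all $S_{kj}$ maximal. Then $|Z|\gtrsim L$, while
$\|H\|_Y\lesssim L^{1/q}$ by \eqref{lac}. In the other case replace $S_{k1}$
by $\{l: k-L\le2^{-k}Ll<k-L+1\}$. Then $|Z|\gtrsim L^{1/2}$, and
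$\|H\|_Y\lesssim1$ since the summands of $H$ have disjoint supports. In both
cases $|Z|/\|H\|_Y\to\infty$ as $L\to\infty$.

2. \emph{Matrices.} On $\C^D$ with basis $v_0,\dots,v_{D-1}$ write the
cyclic shift $v_t\mapsto v_{t+1}$ as $e^{2\pi ia'}$ with $0\le a'\le1$, and
let $b_j'v_t=\omega_j(t)v_t$. By \eqref{Fourier},
\[
H_\gamma(\nabla_{a'})(b_1'\cdots b_n')v_0
=\sum_t\widehat H(t)\prod_j\omega_j(t_j\bmod D)\,v_0 .
\]
By dominated convergence this has norm at least $|Z|/2$ for large $D$.

3. \emph{Transfer to $\cA$.} Let $\mathcal F_C$ be the set of selfadjoint
$a$ such that $\|\tilde H_\gamma(\nabla_a)(b_1\cdots b_n)\|\le
C\|\tilde H\|_Y\prod_j\|b_j\|$ for all $\tilde H\in C_c^\infty$ and all
$b_j$. It is closed by \eqref{Fourier}. By Baire's theorem and the uniform
boundedness principle for multilinear maps, it suffices to show that
$\mathcal F_C$ has empty interior.

Let $a$ and $\eps>0$ be given. Put $\tilde H(y)=(\chi H)(y/\eps)$, where
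$\chi$ is a fixed test function equal to $1$ on $[-1,1]^n$. Choose $L$ so
that $|Z|>2^{n+1}C\|\tilde H\|_Y$, and then $D$ as in Step 2. Take an
irreducible representation $\pi$ of dimension greater than
$D(1+2\|a\|/\eps)$. There is an isometry $W$ of $\C^D$ into the spectral
subspace of $\pi(a)$ for some interval $[\lambda,\lambda+\eps)$. With
$P=WW^*$ and $y=\pi(a)-\lambda$, the selfadjoint operator
\[
T=\eps Wa'W^*-yP-Py+PyP
\]
satisfies $\|T\|\le4\eps$ and $(\pi(a)+T)W=W(\lambda+\eps a')$. Kadison's
transitivity theorem provides $c=c^*$ and $b_j$ in $\cA$ with
$\|c\|\le8\eps$, $\|b_j\|\le2$, $\pi(c)W=TW$ and $\pi(b_j)W=Wb_j'$. By
\eqref{Fourier},
\[
\pi\bigl(\tilde H_\gamma(\nabla_{a+c})(b_1\cdots b_n)\bigr)W
=W\,H_\gamma(\nabla_{a'})(b_1'\cdots b_n').
\]
Hence $a+c\notin\mathcal F_C$.
\end{proof}

\begin{theorem}[Sharp Operator Substitution Lemma]\label{T1}\mbox{}

\noindent 1. Let $X=b^s_{p,q}$ with \eqref{range}, or $X=C_0^m$ with
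$m>n/2$. Then $X$ is admissible for every selfadjoint element of every
unital $C^*$--algebra, and \eqref{SL} holds for every $X$--integrable $f$.

\noindent 2. Let $X$ be any other of the spaces $b^s_{p,q}$, $C^m_0$, and
suppose that $\cA$ is not subhomogeneous. Then for a dense $G_\delta$ set of
selfadjoint $a\in\cA$ there are $b_1,\dots,b_n\in\cA$ such that
$g\mapsto g_\gamma(a)(b_1\cdots b_n)$ is unbounded on
$(C_c^\infty,\|\cdot\|_X)$. In particular, $X$ is not admissible for $a$.
\end{theorem}

\begin{proof}
1. Since $C_0^m\subset b^{n/2}_{\infty,1}$, we may assume $X=b^s_{p,q}$.
Expand $g=\sum_kg_k$ as in \eqref{Besov}. Let $B$ be a form of norm $\le1$
on $C(K)$. As the $\varphi_{k,i}$ are a partition of unity, the numbers
$B(\varphi_{k,i_0},\dots,\varphi_{k,i_n})$ are the coefficients of a form of
norm $\le1$ on $\ell^\infty$. At most $(rN_k)^{n+1}$ of them are nonzero.
The exponent conjugate to the one in \eqref{BH} is $2(n+1)/n$, so H\"older's
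inequality yields
\begin{equation}\label{single}
\|g_k\|_{V(K)}\lesssim N_k^{\,s_*-(n+1)/p}\,\|c_k\|_{\ell^p}.
\end{equation}
Since $N_k=O(2^k)$, condition \eqref{range} gives
$\sum_k\|g_k\|_{V(K)}\le C_K\|g\|_X$. Apply Lemma \ref{LSub}.

2. Suppose first that $X=b^s_{p,q}$, with $s<(n+1)/p$ or with $s=(n+1)/p$
and $q>1$. By \eqref{Besov} the function
$\sum_{k<L}\varphi_{k,-1}^{\otimes n+1}$ has norm $o(L)$, and its value at
$0$ is a fixed positive multiple of $L$. Mollifying and translating, we see
that all point evaluations are unbounded. Take $b_j=1$ and note that
$\|g_\gamma(a)(1\cdots1)\|=\max_{t\in K}|g(t,\dots,t)|$.

In all remaining cases $H\mapsto\chi(x)H(x_1-x_0,\dots,x_n-x_{n-1})$ is, for
each test function $\chi$, bounded from one of the norms $\|\cdot\|_Y$ of
Proposition \ref{PGeneric} to $\|\cdot\|_X$. That Proposition gives the
claim.
\end{proof}

\begin{remark}
1. Every test function $H$ occurs on the right of \eqref{SL}. Indeed, for
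$\theta\in C_c^\infty(\R)$ with $\int\theta=1$ the function
\[
f(y)=y_0^{-1}\theta(\log y_0)\,
H\bigl(\log(y_1/y_0),\dots,\log(y_n/y_{n-1})\bigr)
\]
yields $(A^{(0)})^{-1}H_\gamma(\nabla_a)$. So the obstruction in Proposition
\ref{PGeneric} survives the integration over $u$.

2. If the irreducible representations of $\cA$ have dimension at most $d$,
expansion in eigenprojections gives
$\|g_\gamma(a)(b_1\cdots b_n)\|\le d^{n+1}\|g\|_\infty\prod_j\|b_j\|$,
\textit{cf.}~\cite{Nik}. Hence the assumption on $\cA$ in part 2 cannot be
weakened.

3. For a product $f=f_0\otimes\dots\otimes f_n$ of continuous functions, as
in \cite[Corollary 3.5]{Les}, no derivative is needed. Here
$\|f_u\|_{V(K)}=\prod_j\|f_j(uA)\|$, and the proof of Lemma \ref{LSub}
applies whenever this is integrable. This is the familiar separation of
variables for multiple operator integrals.
\end{remark}

\section{Multilinear forms on $C(K)$}\label{SecForms}

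For an $(n+1)$--linear form $B$ on $C(K)$, $n\ge0$, put
\[
\Var_k(B)=\sum_{i\in\Z^{n+1}}|B(\varphi_{k,i_0},\dots,\varphi_{k,i_n})| .
\]
We compare $\sum_k\alpha_k\Var_k(B)$ with $E_n(\alpha)$. In this section
implicit constants depend only on $n$ and $r$.

\subsection{The functionals $E_n$}
Formula \eqref{LT} defines $\Lambda(w)$ and $\Theta(w)$ for every finite
family $w$ of nonnegative numbers. Note that $\Lambda(w)$ is the minimum of
$\sum_i\ell_i^{1/2}w_i$ over all choices of distinct positive integers
$\ell_i$. Both functionals $\Psi=\Lambda,\Theta$ are monotone and
homogeneous of degree one, and they do not decrease when an entry is split
in two. Moreover,
\begin{equation}\label{union}
\Psi(w^1\sqcup\dots\sqcup w^l)\le l\bigl(\Psi(w^1)+\dots+\Psi(w^l)\bigr),
\end{equation}
by interlacing the labels for $\Lambda$ and by Cauchy--Schwarz for $\Theta$.
In particular $\Psi_k(\mu)$ increases with $k$. By induction $E_n(K,\alpha)$
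is monotone in $K$ and $\alpha$, and subadditive and homogeneous in
$\alpha$. It is the supremum of its values on the truncations of $\alpha$.

Let $\alpha$ have finite support. For $n=1$ put $\Psi=\Lambda$ and
$e_k=E_0(\alpha^{[k]})$. For $n\ge2$ put $\Psi=\Theta$ and
$e_k=E_{n-2}(\alpha^{[k]})$. Then $E_n(\alpha)=\sup_\mu S(\mu)$, where
\[
S(\mu)=\sum_k\bigl(\Psi_k(\mu)-\Psi_{k-1}(\mu)\bigr)e_k
=\sum_k(e_k-e_{k+1})\Psi_k(\mu).
\]
Call the nonempty sets $\{k:2^{j-1}<e_k\le2^j\}$, $j\in\Z$, \emph{blocks},
and let $\cL$ be the set of their largest elements. For every $l$ the sum of
the $e_k$ with $k\in\cL$, $k\ge l$, lies between $e_l/2$ and $4e_l$.
Therefore
\begin{equation}\label{blocks}
\tfrac12S(\mu)\le\sum_{k\in\cL}e_k\Psi_k(\mu)\le4S(\mu).
\end{equation}

\subsection{A control measure}

\begin{lemma}\label{LControl}
Let $K$ be finite, $n\ge1$, and let $B$ be an $(n+1)$--linear form of norm
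$1$ on $C(K)$. There is a probability measure $\mu$ on $K$ with the
following property. Suppose that $|f_j|\le1$, that one of the $f_j$ has
support of measure $\le t$, and that all others have support of measure
$\le t'\le t$. Then
\[
|B(f_0,\dots,f_n)|\le4(n+1)^2\sqrt{tt'} .
\]
\end{lemma}

\begin{proof}
The norm is attained at unimodular functions. Multiplying the arguments by
these, we may assume $B(1,\dots,1)=1$. Then
$\mu_j=B(1,\dots,\cdot\,,\dots,1)$, with the free argument in slot $j$, has
norm $\mu_j(1)=1$ and is thus a probability measure. Let $\mu$ be the mean
of $\mu_0,\dots,\mu_n$.

Let $0\le h_j\le1$. The function
\[
U(z)=1-\operatorname{Re}B(1-h_0+zh_0,\dots,1-h_n+zh_n)
\]
is harmonic and nonnegative on the unit disc. For real $z\uparrow1$ we have
$U(z)=(1-z)\sum_j\mu_j(h_j)+O((1-z)^2)$. Harnack's inequality
$U(0)\le\frac{1+z}{1-z}U(z)$ gives
\begin{equation}\label{Harnack}
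1-\operatorname{Re}B(1-h_0,\dots,1-h_n)\le2\sum_j\mu_j(h_j).
\end{equation}

We may assume that $t'>0$ and that the distinguished function is $f_0$.
Suppose first that $f_0$ is real. Multiply $f_1$ by a unimodular constant so
that $iB(f_0,\dots,f_n)$ is real. With $\tau=\sqrt{t'/t}\le1$ and random
signs put
\[
v_0=1-\tau^2f_0^2+i\eps_0\tau f_0,\qquad
v_j=1-|f_j|+\eps_jf_j\quad(j\ge1).
\]
All $|v_j|\le1$, so $R=1-\operatorname{Re}B(v_0,\dots,v_n)\ge0$. By
multilinearity and \eqref{Harnack},
\[
\tau|B(f_0,\dots,f_n)|=|\Ex\,\eps_0\cdots\eps_nR|\le\Ex R
\le2(n+1)(\tau^2t+nt')=2(n+1)^2t' .
\]
Splitting a complex $f_0$ into real and imaginary part costs a factor $2$.
\end{proof}

\subsection{The upper estimate}

\begin{prop}\label{PUpper}
Let $K$ be finite, $n\ge0$, and let $\alpha$ have finite support. Every
$(n+1)$--linear form on $C(K)$ satisfies
$\sum_k\alpha_k\Var_k(B)\lesssim E_n(\alpha)\|B\|$.
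\end{prop}

\begin{proof}
For $n=0$ use \eqref{refine}. Let $n\ge1$ and $\|B\|=1$, and take $\mu$ from
Lemma \ref{LControl}. Fix a level $m$ and number its cells by decreasing
mass, $w_1\ge w_2\ge\dots$. Let the \emph{layer} $G_l\subset K$, $l\ge0$,
consist of the points in the cells with numbers in $[2^l,2^{l+1})$. At most
$r2^l$ of the $\varphi_{m,i}$ are nonzero on $G_l$. Put
$t_l=\sum_{i\ge2^l}w_i$. Then
\begin{equation}\label{tails}
\sum_l2^{l/2}t_l\lesssim\Lambda_m(\mu),\qquad
\sum_l(2^lt_l)^{1/2}\lesssim\sum_j2^jw_{2^j}^{1/2}
\lesssim\Theta_m(\mu)^{1/2}.
\end{equation}
The first estimate follows by exchanging sums, the second from
$t_l^{1/2}\le\sum_{j\ge l}(2^jw_{2^j})^{1/2}$. For a box
$Q=Q_0\times\dots\times Q_n$ write
$B_Q(f_0,\dots,f_n)=B(1_{Q_0}f_0,\dots,1_{Q_n}f_n)$.

Let $n=1$. The boxes $G_l\times\bigcup_{j\ge l}G_j$ and
$\bigl(\bigcup_{j>l}G_j\bigr)\times G_l$ partition $K^2$, and for both
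$\|B_Q\|\lesssim t_l$. Apply \eqref{Khin} in the variable which runs through
$G_l$, and \eqref{refine} in the other one. Since
$|\sum_i\eps_i\varphi_{m,i}|\le1$, this gives
$\Var_m(B_Q)\lesssim2^{l/2}t_l$. Hence $\Var_m(B)\lesssim\Lambda_m(\mu)$ for
every $m$, which proves the claim.

Let $n\ge2$ and assume the claim for $n-2$. For $x\in K^{n+1}$ order the
pairs (layer of $x_j$, $j$) lexicographically, and let $(l,j)<(l',j')$ be
the two smallest. The points with given $(l,j,l',j')$ form a box $Q$ with
$Q_j=G_l$ and $Q_{j'}=G_{l'}$, whose other sides lie in layers $\ge l'$. By
Lemma \ref{LControl}, $\|B_Q\|\lesssim\sqrt{t_lt_{l'}}$. Let $B_Q^\eps$ be
the $(n-1)$--linear form obtained by inserting $\sum_i\eps_i\varphi_{m,i}$
and $\sum_i\eps_i'\varphi_{m,i}$ in the slots $j$ and $j'$. Then
$\|B_Q^\eps\|\le\|B_Q\|$. Applying \eqref{refine} and then \eqref{Khin} in
these two slots, we get
\[
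\Var_k(B_Q)\lesssim2^{(l+l')/2}\,\Ex\Var_k(B_Q^\eps),\qquad k\le m .
\]
Let $\alpha'$ be a weight supported in $[0,m]$. The induction hypothesis and
\eqref{tails} give
\[
\sum_k\alpha_k'\Var_k(B)\lesssim
\sum_{l,l'}(2^lt_l)^{1/2}(2^{l'}t_{l'})^{1/2}E_{n-2}(\alpha')
\lesssim\Theta_m(\mu)E_{n-2}(\alpha').
\]
Now take $m\in\cL$, and let $\alpha'$ be the restriction of $\alpha$ to the
block of $m$. Then $E_{n-2}(\alpha')\le2e_m$. The blocks cover the support
of $\alpha$, and $\mu$ does not depend on $m$. Summing over $m$ and using
\eqref{blocks} finishes the proof.
\end{proof}

\subsection{The lower estimate}
A \emph{chain} of order $n$ and size $M$ is a map
\[
T(f_0,\dots,f_n)=b_0f_0(a_0)b_1\cdots b_nf_n(a_n)b_{n+1}\in M_M(\C).
\]
Here $a_j$ is a selfadjoint operator on a Hilbert space $\cH_j$ whose
spectrum is a finite subset of $K$, and the $b_j:\cH_j\to\cH_{j-1}$ are
contractions, with $\cH_{-1}=\cH_{n+1}=\C^M$. Direct sums and corners of
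chains are chains. Each matrix entry $T_{\kappa\lambda}$ is a chain of size
one, hence a form of norm $\le1$. We need only one entry in the end, but the
induction requires all of them.

\begin{prop}\label{PLower}
Let $n\ge0$, let $\alpha$ have finite support in $[k_*,\infty)$, and let
$M=N_{k_*}$. There is a random chain $T$ of order $n$ and size $M$, on a
finite probability space, with
\[
\Ex\sum_k\alpha_k\Var_k(T_{\kappa\lambda})\gtrsim E_n(\alpha)
\qquad\text{for all }1\le\kappa,\lambda\le M .
\]
\end{prop}

\begin{proof}
Put $\delta=(6(r+3))^{-2}$ and $\rho=(4r(r+3))^{-1}$.

1. \emph{Test vectors.} Given a finitely supported probability measure $\mu$
on $K$, let $x:[0,1]\to K$ be the nondecreasing step function with
distribution $\mu$. It acts by multiplication on $L^2[0,1]$, and
$h\mapsto h\circ x$ embeds $L^2(\mu)$ in this space. The functions
$\xi_\kappa(t)=e^{i\delta\kappa t}$ are orthogonal on $[0,2\pi/\delta]$. So
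the operator $\Xi:\C^M\to L^2[0,1]$ with columns $\xi_1,\dots,\xi_M$
satisfies $\|\Xi\|^2\le2\pi/\delta$.

Call an interval $I$ \emph{light} if $\mu(I)\le1/(\delta M)$, and
\emph{heavy} otherwise. The set $x^{-1}(I)$ is an interval of length
$\mu(I)$. If $I$ is light and $|\kappa|\le M$, the phase $\delta\kappa t$
varies on it by at most $1$. Hence, for $h\ge0$ vanishing outside a light
interval,
\begin{equation}\label{light}
\Bigl|\int_0^1h(x(t))e^{i\delta\kappa t}\,dt\Bigr|\ge\frac12\int h\,d\mu,
\qquad|\kappa|\le M .
\end{equation}
Let $\mu_0$ be the uniform measure on $M$ points of $K$, one from each cell
of level $k_*$. For $n=0$ take $\mu=\mu_0$ and
$T(f)=\frac\delta{2\pi}\Xi^*f(x)\Xi$. For $k\ge k_*$ the interval
$\{\varphi_{k,i}>0\}$ has mass $\le r/M$ and is light. So
$\Var_k(T_{\kappa\lambda})\ge\delta/(4\pi)$, which settles $n=0$.

2. \emph{Choice of levels.} Let $n\ge1$. Choose a finitely supported $\mu'$
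with $S(\mu')\ge E_n(\alpha)/2$ and put $\mu=(\mu'+\mu_0)/2$. Then
$S(\mu)\ge E_n(\alpha)/4$, and
\begin{equation}\label{spread}
\Theta_k(\mu)\ge M/2,\qquad\Lambda_k(\mu)\ge M^{1/2}/3,\qquad k\ge k_* .
\end{equation}
Since $e_k$ is constant for $k\le k_*$, we have $\cL\subset[k_*,\infty)$.
Split $\cL$ into boundedly many subsequences along which $e_k$ drops at least
by the factor $\rho$ in each step. By \eqref{blocks} one of them,
$k_1<\dots<k_P$, satisfies
$\sum_\nu e_{k_\nu}\Psi_{k_\nu}(\mu)\gtrsim E_n(\alpha)$.

3. \emph{An orthogonal system.} We consider only cells of positive mass. At
level $k_1$ mark all light cells and put $h_I=\mu(I)^{-1/2}1_I$. For
$\nu\ge2$ divide the light cells of level $k_\nu$ into classes. Two cells are
in the same class if they lie in the same cell of level $k_{\nu-1}$ and their
indices are congruent modulo $r$. List each class by decreasing mass as
$I_1,I_2,\dots$ and mark $I_2,I_4,\dots$. For a marked cell $I$ with
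predecessor $I^*$ put
\[
h_I=\mu(I)^{-1/2}\Bigl(1_I-\frac{\mu(I)}{\mu(I^*)}1_{I^*}\Bigr).
\]
Then $\|h_I\|^2_{L^2(\mu)}\le2$, and the $h_I$ are pairwise orthogonal.
Indeed, those of one level have disjoint supports. One of level $k_\nu$,
$\nu\ge2$, has mean zero and lives on a cell on which all earlier ones are
constant.

Let $\cM_\nu$ be the set of marked cells of level $k_\nu$, and
$\Psi'_\nu=\Psi\bigl((\mu(I))_{I\in\cM_\nu}\bigr)$. We claim that
\begin{equation}\label{marked}
\sum_\nu e_{k_\nu}\Psi'_\nu\gtrsim E_n(\alpha).
\end{equation}
To see this, sort the cells of level $k_\nu$ into $r+3$ families.
\begin{itemize}
\item The heavy cells. There are at most $\delta M$ of them, so by
\eqref{spread} their $\Psi$ is at most $3\delta^{1/2}\Psi_{k_\nu}(\mu)$.
\item For each residue modulo $r$, the first cells of the classes. They lie
in distinct cells of level $k_{\nu-1}$, so their $\Psi$ is at most
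$\Psi_{k_{\nu-1}}(\mu)$.
\item The marked cells, and the cells $I_3,I_5,\dots$ following them. For
each of these two families $\Psi$ is at most $\Psi_\nu'$.
\end{itemize}
By \eqref{union} and the choice of $\delta$,
\[
\Psi_{k_\nu}(\mu)\le2(r+3)\bigl(r\Psi_{k_{\nu-1}}(\mu)+2\Psi_\nu'\bigr),
\]
where the first term on the right is absent for $\nu=1$. Multiply by
$e_{k_\nu}$ and sum. Since $e_{k_\nu}\le\rho e_{k_{\nu-1}}$, the first terms
add up to at most half of the left hand side. This proves \eqref{marked}.

For $I\in\cM_\nu$ of index $i$ let $\varphi_I=\varphi_{k_\nu,i-1}$. This
function is at least $\min_{[1,2]}\varphi>0$ on $I$, and it vanishes on
$I^*$. By \eqref{light},
\begin{equation}\label{detect}
|\langle\varphi_I(x)h_I,\xi_\kappa\rangle|\gtrsim\mu(I)^{1/2},
\qquad1\le\kappa\le M .
\end{equation}

4. \emph{The inner part.} Let $\alpha^\nu$ be the restriction of $\alpha$ to
$[k_\nu,k_{\nu+1})$, with $k_{P+1}=\infty$. We construct $T^\nu$, with rows
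and columns indexed by $\cM_\nu$, such that
\begin{equation}\label{inner}
\Ex\sum_{I,J\in\cM_\nu}\sqrt{\mu(I)\mu(J)}\,
\sum_k\alpha_k^\nu\Var_k(T^\nu_{IJ})\gtrsim e_{k_\nu}\Psi_\nu' .
\end{equation}
For $n\ge2$ subadditivity gives $E_{n-2}(\alpha^\nu)\ge(1-\rho)e_{k_\nu}$.
Apply the induction hypothesis to $n-2$, $\alpha^\nu$ and $k_\nu$, and let
$T^\nu$ be a corner of size $|\cM_\nu|\le N_{k_\nu}$ of the resulting chain.
Then \eqref{inner} holds.

For $n=1$, $T^\nu$ will be a unitary matrix, and $\Var_k(T^\nu_{IJ})$ stands
for $|T^\nu_{IJ}|$. Number $\cM_\nu$ by decreasing mass,
$w_1\ge w_2\ge\dots$, with $w_i=0$ for $i>|\cM_\nu|$. Group together the
cells with numbers in $[2^l,2^{l+1})$, and let $T^\nu$ be the direct sum of
the unitary Fourier matrices of the groups. Then
\begin{equation}\label{DFT}
\sum_{I,J}\sqrt{\mu(I)\mu(J)}\,|T^\nu_{IJ}|
\ge\sum_{l\ge0}2^{3l/2}w_{2^{l+1}-1}\ge\tfrac15\Psi'_\nu .
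\end{equation}
As $\sum_k\alpha_k^\nu\ge(1-\rho)e_{k_\nu}$, this again gives \eqref{inner}.

5. \emph{The chain.} With new random signs put
\begin{multline*}
T_{\kappa\lambda}(f_0,\dots,f_n)=\frac\delta{4\pi}\sum_\nu
\sum_{I,J\in\cM_\nu}\eps_I\eps_J'\,\langle f_0(x)h_I,\xi_\kappa\rangle\\
\cdot T^\nu_{IJ}(f_1,\dots,f_{n-1})\,\langle f_n(x)\xi_\lambda,h_J\rangle .
\end{multline*}
This is a chain, because $\|\Xi\|^2\le2\pi/\delta$ and the operator with
columns $h_I$ has norm $\le\sqrt2$. Let $k_\nu\le k<k_{\nu+1}$. By
\eqref{refine}, $\Var_k(T_{\kappa\lambda})$ can only decrease if in the two
outer slots we use the splines $\varphi_I,\varphi_J$, $I,J\in\cM_\nu$, in
place of those of level $k$. The mean modulus of a polynomial in the signs is
at least the modulus of its coefficient at $\eps_I\eps'_J$. With
\eqref{detect} we obtain
\[
\Ex\Var_k(T_{\kappa\lambda})\gtrsim
\Ex\sum_{I,J\in\cM_\nu}\sqrt{\mu(I)\mu(J)}\,\Var_k(T^\nu_{IJ}).
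\]
Multiply by $\alpha_k$, sum, and use \eqref{inner} and \eqref{marked}.
\end{proof}

\section{The substitution Lemma for a given spectrum}

\begin{lemma}\label{LSimple}
Let $\cA$ be simple and infinite dimensional. For every chain $B$ of size
one and every $g\in V(K)$,
\[
|B(g)|\le2^n\sup_{\|b_j\|\le1}\|g_\gamma(a)(b_1\cdots b_n)\| .
\]
\end{lemma}

\begin{proof}
In the chain, the vectors $f_j(a_j)b_{j+1}\cdots f_n(a_n)b_{n+1}1$ span a
finite dimensional $a_j$--invariant subspace of $\cH_j$. On the direct sum
$\C^D$ of these subspaces we can write
$B(g)=\langle g_\gamma(a')(b_1'\cdots b_n')\eta,\xi\rangle$. Here
$\spec a'\subset K$, and $b_j',\xi,\eta$ have norm $\le1$.

An irreducible representation $\pi$ of $\cA$ is infinite dimensional, and by
simplicity the induced map to the Calkin algebra is injective. So the
essential spectrum of $\pi(a)$ is $K$. Hence there are isometries $W_m$ on
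$\C^D$ with $\|\pi(a)W_m-W_ma'\|\to0$. Transitivity gives $b_{j,m}\in\cA$ of
norm $\le2$ with $\pi(b_{j,m})W_m=W_mb_j'$. Then
\[
\bigl\|\pi\bigl(g_\gamma(a)(b_{1,m}\cdots b_{n,m})\bigr)W_m
-W_m\,g_\gamma(a')(b_1'\cdots b_n')\bigr\|\to0
\]
for polynomials $g$, and by density for all $g\in V(K)$.
\end{proof}

\begin{theorem}[Spectral criterion]\label{T2}
Let $n\ge1$, $s>0$, $1\le q\le\infty$ and $X=b^s_{\infty,q}$. For a
selfadjoint element $a$ of a unital $C^*$--algebra $\cA$ the following are
equivalent.
\begin{enumerate}
\item $\sup\bigl\{E_n(\spec a,\alpha):
\|(2^{ks}\alpha_k)_k\|_{\ell^q}\le1\bigr\}<\infty$.
\item $X$ is admissible for $a$, and \eqref{SL} holds for every
$X$--integrable $f$.
\end{enumerate}
If $\cA$ is simple and infinite dimensional, they are equivalent to
\begin{enumerate}\setcounter{enumi}{2}
\item For all $b_1,\dots,b_n\in\cA$ the map
$g\mapsto g_\gamma(a)(b_1\cdots b_n)$ is bounded on
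$(C_c^\infty(\R^{n+1}),\|\cdot\|_X)$.
\end{enumerate}
If in addition $n\le2$, they are equivalent to
\begin{enumerate}\setcounter{enumi}{3}
\item For all $b_1,\dots,b_n\in\cA$ the map
$H\mapsto H_\gamma(\nabla_a)(b_1\cdots b_n)$ is bounded on
$(C_c^\infty(\R^n),\|\cdot\|_{B^s_{\infty,q}})$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). Expand a test function as $g=\sum_kg_k$ according to
\eqref{Besov}, so that $\alpha_k=\|c_k\|_{\ell^\infty}$ satisfies
$\|(2^{ks}\alpha_k)\|_{\ell^q}\lesssim\|g\|_X$. The series converges
uniformly. Let $K'\subset K$ be finite and let $B$ be a form of norm $\le1$
on $C(K')$. By Proposition \ref{PUpper},
\[
|B(g)|\le\sum_k\alpha_k\Var_k(B)\lesssim E_n(K',\alpha)\le E_n(K,\alpha)
\le C\|g\|_X .
\]
Now use \eqref{finite} and Lemma \ref{LSub}.

The implications (2)$\Rightarrow$(3)$\Rightarrow$(4) are immediate. By
uniform boundedness the estimates in (3) and (4) are uniform for
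$\|b_j\|\le1$. For the converse implications fix a finitely supported
$\alpha$ with $\|(2^{ks}\alpha_k)\|_{\ell^q}\le1$. We have to bound
$E_n(\alpha)$ independently of $\alpha$.

(2)$\Rightarrow$(1) and (3)$\Rightarrow$(1). Proposition \ref{PLower} with
$k_*=0$ gives a chain $B$ of size one with
$\sum_k\alpha_k\Var_k(B)\gtrsim E_n(\alpha)$. The sum equals $B(g)$ for a
finite spline sum $g$ with coefficients $|c_{k,i}|\le\alpha_k$. By
\eqref{Besov}, $\|g\|_{B^s_{\infty,q}}\lesssim1$. Mollifying in each variable
does not increase this norm, and it approximates $g$ in $V(K)$ by test
functions. So $E_n(\alpha)$ is bounded, by \eqref{finite} in case (2) and by
Lemma \ref{LSimple} in case (3).

(4)$\Rightarrow$(1). Keep $\mu$, $k_\nu$, $\cM_\nu$ and $h_I$ from the proof
of Proposition \ref{PLower}. As $n\le2$, we have $e_k=\sum_{l\ge k}\alpha_l$,
and $\|(2^{ks}e_k)\|_{\ell^q}\lesssim1$ by Young's inequality. Define a
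matrix $c^\nu$ indexed by $\cD_{k_\nu}$ as follows. For $n=1$ let
$c^\nu_{IJ}=|T^\nu_{IJ}|$, extended by zero, and for $n=2$ let
$c^\nu_{IJ}=N_{k_\nu}^{-1/2}$. Its rows and columns have Euclidean norm
$\le1$.

Let $d(I,J)$ be the index of $J$ minus the index of $I$. Apply the
noncommutative Khintchine inequality (Appendix \ref{App}) to the diagonals of
$c^\nu$. It yields a matrix valued function $u^\nu$ of finitely many random
signs $(\eps_{\nu,d})_d$ with
\[
\|u^\nu\|\le\sqrt3,\qquad
\Ex\,\eps_{\nu,d}\,u^\nu_{IJ}=c^\nu_{IJ}\,1_{\{d=d(I,J)\}} .
\]
Fix a smooth $\psi\ge0$ supported in $[-2,2]$ and equal to $1$ on $[-1,1]$.
Put $\chi_\nu(y)=\sum_d\eps_{\nu,d}\,\psi(2^{k_\nu}y-d)$. Then
\begin{equation}\label{corr}
\Ex\,u^\nu_{IJ}\,\chi_{\nu'}(z-y)
=1_{\{\nu=\nu'\}}\,c^\nu_{IJ}\,\psi\bigl(2^{k_\nu}(z-y)-d(I,J)\bigr).
\end{equation}
The last factor is $1$ for $(y,z)\in I\times J$. Since $r\ge3$, it vanishes
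on $I^*\times J$ and on $I\times J^*$. On $I^*\times J^*$ both this factor and
$h_I(y)h_J(z)$ are nonnegative.

For $n=1$ put $H=\sum_\nu e_{k_\nu}\chi_\nu$ and
\[
B(f_0,f_1)=\sum_\nu\sum_{I,J\in\cM_\nu}\mu(f_0h_I)\,u^\nu_{IJ}\,\mu(f_1h_J).
\]
For $n=2$ take an independent copy $(\tilde u^\nu,\tilde\chi_\nu)_\nu$ and
points $x_L\in L\cap K$. Put
$H=\sum_\nu e_{k_\nu}\chi_\nu\otimes\tilde\chi_\nu$ and
\[
B(f_0,f_1,f_2)=\sum_\nu\sum_{I,J\in\cM_\nu}\sum_{L\in\cD_{k_\nu}}
\mu(f_0h_I)\,u^\nu_{IL}\,f_1(x_L)\,\tilde u^\nu_{LJ}\,\mu(f_2h_J).
\]
In both cases $B/6$ is a chain, and $H$ is a test function with
$\|H\|_{B^s_{\infty,q}}\lesssim1$ by \eqref{lac}. Let
$g(x)=H(x_1-x_0,\dots,x_n-x_{n-1})$. From \eqref{corr}, and from \eqref{DFT}
if $n=1$, we get
\[
\Ex B(g)\ge\tfrac15\sum_\nu e_{k_\nu}\Psi_\nu'\gtrsim E_n(\alpha),
\]
the last step by \eqref{marked}. By Lemma \ref{LSimple} and (4), $|B(g)|$ is
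bounded independently of $\alpha$ and of the signs.
\end{proof}

\section{Examples}\label{SecEx}

\subsection{Box dimension}
The maximum of $\Theta_k$ is $N_k$, and that of $\Lambda_k$ lies between
$\frac23N_k^{1/2}$ and $N_k^{1/2}$. This determines $E_n$, up to the factor
$\frac23$, on weights supported at one level. Monotonicity and subadditivity
give
\begin{equation}\label{box}
\tfrac23\sup_k\alpha_kN_k^{n/2}\le E_n(\alpha)\le\sum_k\alpha_kN_k^{n/2}.
\end{equation}
So the critical H\"older exponent is $nd/2$, where $d$ is the upper box
dimension of $\spec a$.

For every $p$, the space $b^s_{p,1}$ is admissible for $a$ if and only if
\[
N_k^{\,s_*-(n+1)/p}=O\bigl(2^{k(s-(n+1)/p)}\bigr).
\]
Sufficiency is \eqref{single}. If $s_*=(n+1)/p$, necessity follows by testing
a single tensor product of B--splines. Otherwise use Proposition
\ref{PLower} at one level. It gives a spline with at most $(rN_k)^{n+1}$
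coefficients of modulus $\le1$ whose norm in $V(K)$ is $\gtrsim N_k^{n/2}$.

\subsection{Intervals and Cantor sets}
Suppose that $N_k\lesssim2^{kd}$, $d>0$, and that some probability measure on
$K$ satisfies $\mu(I)\lesssim2^{-kd}$ for $I\in\cD_k$. Then
$\Theta_k(\mu)\gtrsim2^{kd}$ and $\Lambda_k(\mu)\gtrsim2^{kd/2}$. By
induction $E_n(\alpha)\asymp\sum_k\alpha_k2^{knd/2}$. Hence
$b^{nd/2}_{\infty,q}$ is admissible exactly for $q=1$.

This applies to the middle--$\lambda$ Cantor sets. With $d=1$ it applies to
the smooth element $a=U+U^*$ of an irrational noncommutative torus, where $U$
is one of the unitary generators. For this $a$ the modular calculi in one and
two variables are bounded on $B^{1/2}_{\infty,1}$ and $B^1_{\infty,1}$,
respectively, and on no larger space $B^s_{\infty,q}$.

\subsection{A convergent sequence}
Let $K=\{0\}\cup\{j^{-\beta}:j\ge1\}$ with $\beta>0$. Put $d=1/(1+\beta)$ and
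$R_k=2^{kd}$, so that $N_k\asymp R_k$. Number the cells of level $k$
alternately from the right and from the left end, and let $\ell_k(x)$ be the
number of the cell containing $x$. Then $\ell_k(0)\le2$ and
\[
\ell_k(j^{-\beta})\le2\min\bigl(j,\;1+R_k(R_k/j)^\beta\bigr).
\]
Hence $\sum_k(\ell_k(x)/R_k)^{1/2}$ is bounded on $K$. Now
$\Lambda_k(\mu)\le\int\ell_k^{1/2}d\mu$, and
$\Theta_k(\mu)\le2N_k^{1/2}\Lambda_k(\mu)$ by Cauchy--Schwarz. Estimating
$E_{n-2}$ in \eqref{En} by \eqref{box}, we find for all $n\ge1$
\[
E_n\bigl((R_k^{-n/2})_k\bigr)\lesssim
\sup_\mu\sum_kR_k^{-1/2}\Lambda_k(\mu)<\infty .
\]
Thus $b^{nd/2}_{\infty,q}$ is admissible for every $q$, although the covering
numbers are comparable to those of a Cantor set of dimension $d$.

\subsection{Conclusion}
Theorem \ref{T1} covers the whole Besov scale, and Theorem \ref{T2} covers
all spectra in the scale $B^s_{\infty,q}$. Two finer questions are not
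decided here. One is the critical case for an individual spectrum when
$p<\infty$ and $q>1$. The other is whether (4) implies (1) in Theorem
\ref{T2} for $n\ge3$.

\appendix
\section{B--splines and classical inequalities}\label{App}

\subsection{B--splines}
Fix an integer $r>s+2$, where $s$ is the smoothness under consideration; thus
$r\ge3$. Let $\varphi$ be the $r$--fold convolution power of $1_{[0,1]}$, and
$\varphi_{k,i}(x)=\varphi(2^kx-i)$. The function $\varphi$ is positive on
$(0,r)$ and vanishes elsewhere, and $\sum_i\varphi_{k,i}=1$. Moreover
$\varphi_{k,i}=2^{1-r}\sum_j\binom rj\varphi_{k+1,2i+j}$. In these relations
the coefficients of a fixed spline of level $k+1$ add up to $1$. So every
$\ell\in C(K)^*$ satisfies
\begin{equation}\label{refine}
\sum_i|\ell(\varphi_{k,i})|\le\sum_i|\ell(\varphi_{m,i})|\le\|\ell\|,
\qquad k\le m .
\end{equation}
The spline characterization of Besov spaces
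(\cite{DP}, \cite[Chap.~2]{Mey}) reads
\begin{equation}\label{Besov}
\|g\|_{B^s_{p,q}(\R^{n+1})}\asymp\inf
\bigl\|\bigl(2^{k(s-(n+1)/p)}\|c_k\|_{\ell^p}\bigr)_{k\ge0}\bigr\|_{\ell^q}.
\end{equation}
The infimum is over the expansions $g=\sum_{k\ge0}g_k$ in $L^p$ with
$g_k=\sum_{i\in\Z^{n+1}}c_{k,i}\,
\varphi_{k,i_0}\otimes\dots\otimes\varphi_{k,i_n}$.

If $\|\partial^\beta H_k\|_\infty\lesssim2^{k|\beta|}$ for $|\beta|\le r$,
then the $r$--th modulus of smoothness of $H_k$ at $2^{-l}$ is
$\lesssim\min(1,2^{(k-l)r})$. By Young's inequality,
\begin{equation}\label{lac}
\Bigl\|\sum_{k\ge0}z_kH_k\Bigr\|_{B^s_{\infty,q}}
\lesssim\|(2^{ks}z_k)_k\|_{\ell^q}.
\end{equation}

\subsection{Inequalities}
Khintchine's inequality and Cauchy--Schwarz give, for complex $z_i$,
\begin{equation}\label{Khin}
\sum_{i=1}^M|z_i|\lesssim M^{1/2}\,\Ex\Bigl|\sum_{i=1}^M\eps_iz_i\Bigr| .
\end{equation}
The Bohnenblust--Hille inequality \cite{BH} states that the coefficients
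$B_{i_0\dots i_n}$ of an $(n+1)$--linear form on $\ell^\infty_M$ satisfy,
independently of $M$,
\begin{equation}\label{BH}
\|(B_{i_0\dots i_n})\|_{\ell^{2(n+1)/(n+2)}}\le C_n\|B\| .
\end{equation}
We use the noncommutative Khintchine inequality \cite{LP} in the dual form of
\cite{HM}. If finitely many matrices satisfy $\sum_dx_d^*x_d\le1$ and
$\sum_dx_dx_d^*\le1$, then there is a matrix valued function $u$ of the signs
$\eps_d$ with $\|u\|\le\sqrt3$ and $\Ex\,\eps_du=x_d$.

\subsection{Kadison's transitivity theorem}
Let $\pi$ be an irreducible representation of $\cA$. Let $T$ be a bounded
operator and $P$ a projection of finite rank on its Hilbert space. Then there
is $c\in\cA$ with $\pi(c)P=TP$ and $\|c\|\le2\|T\|$. If $T$ is selfadjoint,
$c$ can be chosen selfadjoint \cite[Theorem 2.7.5]{Ped}.

\begin{thebibliography}{MSS21}

\bibitem[BiSo77]{BS} M.~Sh. Birman and M.~Z. Solomyak, \emph{Estimates of
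singular numbers of integral operators}, Russian Math. Surveys \textbf{32}
(1977), no.~1, 15--89.

\bibitem[Ble14]{Ble} R.~Blei, \emph{The Grothendieck inequality revisited},
Mem. Amer. Math. Soc. \textbf{232} (2014), no.~1093.

\bibitem[BoHi31]{BH} H.~F. Bohnenblust and E.~Hille, \emph{On the absolute
convergence of Dirichlet series}, Ann. of Math. \textbf{32} (1931), 600--622.

\bibitem[CoMo14]{CM} A.~Connes and H.~Moscovici, \emph{Modular curvature for
noncommutative two-tori}, J. Amer. Math. Soc. \textbf{27} (2014), 639--684.

\bibitem[CoTr11]{CT} A.~Connes and P.~Tretkoff, \emph{The Gauss--Bonnet
theorem for the noncommutative two torus}, Noncommutative geometry,
arithmetic, and related topics, Johns Hopkins Univ. Press, 2011, 141--158.

\bibitem[DaDo05]{DD} K.~R. Davidson and A.~P. Donsig, \emph{Norms of Schur
multipliers}, arXiv:math/0506073.

\bibitem[DePo88]{DP} R.~A. DeVore and V.~A. Popov, \emph{Interpolation of
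Besov spaces}, Trans. Amer. Math. Soc. \textbf{305} (1988), 397--414.

\bibitem[GhKh18]{GK} A.~Ghorbanpour and M.~Khalkhali, \emph{Spectral geometry
of functional metrics on noncommutative tori}, arXiv:1811.04004.

\bibitem[Haa85]{Haa} U.~Haagerup, \emph{The Grothendieck inequality for
bilinear forms on $C^*$-algebras}, Adv. Math. \textbf{56} (1985), 93--116.

\bibitem[HaMu07]{HM} U.~Haagerup and M.~Musat, \emph{On the best constants in
noncommutative Khintchine-type inequalities}, J. Funct. Anal. \textbf{250}
(2007), 588--624.

\bibitem[HaLe24]{HL} L.~Hartmann and M.~Lesch, \emph{Divided differences and
multivariate holomorphic calculus}, arXiv:2411.05484.

\bibitem[Kai83]{Kai} S.~Kaijser, \emph{A simple-minded proof of the
Pisier--Grothendieck inequality}, in Lecture Notes in Math. \textbf{995},
Springer, 1983.

\bibitem[Les17]{Les} M.~Lesch, \emph{Divided differences in noncommutative
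geometry: Rearrangement Lemma, functional calculus and expansional formula},
J. Noncommut. Geom. \textbf{11} (2017), 193--223, arXiv:1405.0863.

\bibitem[LuPi91]{LP} F.~Lust-Piquard and G.~Pisier, \emph{Non commutative
Khintchine and Paley inequalities}, Ark. Mat. \textbf{29} (1991), 241--260.

\bibitem[MSS21]{MSS} E.~McDonald, T.~T. Scheckter and F.~Sukochev,
\emph{Estimates for Schur multipliers and double operator integrals -- a
wavelet approach}, arXiv:2104.06567.

\bibitem[Mey92]{Mey} Y.~Meyer, \emph{Wavelets and operators}, Cambridge Univ.
Press, 1992.

\bibitem[Nik26]{Nik} E.~A. Nikitopoulos, \emph{Lexicographic functional
calculus and its application to functional calculus calculus},
arXiv:2608.08404.

\bibitem[NSZ23]{NSZ} T.~D.~H. van Nuland, F.~Sukochev and D.~Zanin,
\emph{Local invariants of conformally deformed non-commutative tori II:
multiple operator integrals}, arXiv:2303.04686.

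\bibitem[Ped79]{Ped} G.~K. Pedersen, \emph{$C^*$-algebras and their
automorphism groups}, Academic Press, 1979.

\bibitem[Var67]{Var} N.~Th. Varopoulos, \emph{Tensor algebras and harmonic
analysis}, Acta Math. \textbf{119} (1967), 51--112.

\end{thebibliography}
\end{document}
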